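\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\Z{{\mathbb Z}}
\def\P{{\mathbf P}}
\def\E{{\mathbf E}}
\def\F{{\mathcal F}}
\def\eps{\epsilon}

\begin{document}

\title{The Exact Cost of Symmetry for Covers of Multipartite Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a group act on an $r$-partite hypergraph, preserving the parts.
Klyachko and Terekhov showed that the smallest invariant cover is at most
$r/2$ times as large as the smallest cover. They asked whether this factor
is sharp, already for $r=3$, where their example gives $4/3$. We show that
it is sharp for every $r$. More precisely, for all $r$ and $n$ we find the
largest ratio that a group of order $n$ can produce, and we show that the
cyclic group produces it. We also prove that for any class of hypergraphs
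defined by the colours allowed on an edge, the worst ratio equals the
integrality gap of the class, and that every sufficiently large finite
group comes arbitrarily close to it.
\end{abstract}

\section{Introduction}

Suppose that $t$ vertices meet all the edges of a bipartite graph. Then
$t$ vertices can be chosen to do so in a way that is invariant under all
automorphisms preserving the two sides. For hypergraphs symmetry is no
longer free, and it is natural to ask how much it can cost.

All our hypergraphs are finite, have at least one edge, and have no empty
edge. A {\it cover} of a hypergraph $H$ is a set of vertices meeting every
edge, and $\tau(H)$ is the least size of a cover. A {\it fractional cover}
is a function $x:V(H)\to[0,1]$ with $\sum_{v\in e}x_v\ge1$ for every edge
$e$, and $\tau^*(H)$ is the least value of $\sum_v x_v$. If a finite group
$G$ acts on $H$ by automorphisms, then $\tau_G(H)$ denotes the least size
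of a $G$-invariant cover. When edges have at most $r$ vertices, one always
has $\tau_G\le r\tau$; see Klyachko and Luneva \cite{KL}.

The hypergraph is {\it $r$-partite} if its vertices are divided into parts
$V_1,\dots,V_r$ and every edge has at most one vertex in each part. We
assume $r\ge2$. For such hypergraphs Lov\'asz \cite{L} proved that
$\tau\le\frac r2\tau^*$. Aharoni, Holzman and Krivelevich \cite{AHK} showed
that the constant is best possible, although it is not attained for
$r\ge3$, and they extended the estimate to several other classes. The
following symmetric version was obtained recently.

\begin{theorem}[Klyachko and Terekhov, \cite{KT}]\label{t:kt}
If $G$ acts on an $r$-partite hypergraph $H$ and preserves each part, then
$\tau_G(H)\le\frac r2\,\tau(H)$.
\end{theorem}

Klyachko and Terekhov also gave symmetric versions of estimates from
\cite{AHK}, and they left the sharpness of these results open
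\cite[Section 4]{KT}. They singled out the first case: is there, for every
$\eps>0$, a tripartite hypergraph with a part-preserving action such that
$\tau_G/\tau>3/2-\eps$? They gave an example with ratio $4/3$ and a group
of order two.

We answer this question affirmatively by finding the worst ratio for every
order of the group. Given $r\ge2$ and $n\ge1$, write
\[
2n+r-2=m_1+\dots+m_r,
\]
where the $m_i$ are positive integers, any two of which differ by at most
one. Put
\begin{equation}\label{eq:c}
c(r,n)=\frac nr\sum_{i=1}^r\frac1{m_i}.
\end{equation}
For $r=3$ the first values are as follows.
\[
\begin{array}{c|cccccccc}
n&1&2&3&4&5&6&7&8\\ \hline
c(3,n)&1&4/3&4/3&4/3&25/18&7/5&7/5&64/45
\end{array}
\]

To treat other classes as well, define a {\it pattern} $\Pi$ to be a finite
nonempty collection of finite nonempty multisets of colours. A
{\it $\Pi$-hypergraph} is a hypergraph with coloured vertices in which the
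multiset of colours of every edge belongs to $\Pi$. The nonempty subsets of
$\{1,\dots,r\}$ form the pattern of $r$-partite hypergraphs. Among
hypergraphs of bounded rank, other patterns express that no edge is
monochromatic, that no edge repeats a colour, or that each edge has at most
$p_i$ vertices of colour $i$. Let
\[
\gamma(\Pi)=\sup_H\frac{\tau(H)}{\tau^*(H)},\qquad
\sigma_G(\Pi)=\sup_H\frac{\tau_G(H)}{\tau(H)}.
\]
The first supremum, the {\it integrality gap}, is over all
$\Pi$-hypergraphs. The second is over all $\Pi$-hypergraphs with a
colour-preserving action of $G$.

\begin{theorem}\label{t:main}
$\mbox{ }$
\begin{description}
\item{\rm(a)}
If a group $G$ of order $n$ acts on an $r$-partite hypergraph $H$ and
preserves each part, then
\[
\tau_G(H)\le c(r,n)\,\tau(H).
\]
For $r\ge3$ we have $c(r,n)<r/2$.
\item{\rm(b)}
For all $r\ge2$ and $n\ge1$, equality holds in {\rm(a)} for an action of
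the cyclic group $\Z_n$ on some $r$-uniform $r$-partite hypergraph.
Moreover,
\[
c(r,n)\ge\frac{rn}{2n+r-2}\ge\frac r2-\frac{r(r-2)}{4n}.
\]

Thus the constant $r/2$ in Theorem \ref{t:kt} is best possible for every
$r$.
\item{\rm(c)}
Let $\Pi$ be a pattern. Then $\sigma_G(\Pi)\le\gamma(\Pi)$ for every finite
group $G$. For every $\eps>0$ there is $n_0=n_0(\Pi,\eps)$ such that
$\sigma_G(\Pi)\ge\gamma(\Pi)-\eps$ for every finite group $G$ of order at
least $n_0$.

Thus, on a class defined by a pattern, the inequalities
$\tau\le\beta\tau^*$ and $\tau_G\le\beta\tau$ (for all $G$) hold for exactly
the same constants $\beta$. The symmetric version of an estimate is sharp
if and only if the original estimate is.
\end{description}
\end{theorem}

Section \ref{s:d} relates invariant covers to fractional ones and
describes the earlier constructions that we use. Theorem \ref{t:main} is
proved in Section \ref{s:p}. Section \ref{s:prob} lists some problems and
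works out the case of the smallest group that beats $4/3$. Section
\ref{s:sum} proves a coupling lemma, which gives the exact constant in
part (a).

\section{Invariant covers, averaging and fractional covers}\label{s:d}

Let a group $G$ of order $n$ act on $H$, and let $C$ be a cover. For a
vertex $v$ put
\[
a(v)=|\{g\in G: gv\in C\}|.
\]
This function is constant on orbits. Since $ge$ meets $C$ for every
$g\in G$ and every edge $e$, double counting gives
\begin{equation}\label{eq:avg}
\sum_{v\in V(H)}a(v)=n|C|,\qquad
\sum_{v\in e}a(v)=\sum_{g\in G}|ge\cap C|\ge n .
\end{equation}
So $a/n$ is an invariant fractional cover of weight $|C|$. Any rounding of
it that treats the vertices of an orbit alike produces an invariant cover.

A hypergraph with large $\tau/\tau^*$ does not by itself show that this
rounding must lose anything. We need a cheap fractional cover that is the
average of the translates of an actual cover. Our examples achieve this by
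attaching to each vertex a subset of $G$, and allowing an edge only when
the attached subsets have union $G$. The vertices whose subsets contain
the identity then form a cover, but an invariant cover cannot single out
one element of the group.

\begin{description}
\item{(i)}
In part (a) we round by choosing a threshold for each part, with the sum
of the thresholds fixed. This is Lov\'asz's method; see \cite{L,AHK}. Our
addition is an optimal choice of the thresholds for every denominator $n$.
\item{(ii)}
In part (b) the attached subsets are arcs of $\Z_n$. Arcs can be
translated to cover $\Z_n$ exactly when their lengths add up to at least
$n$. The use of equally spaced lengths, together with many vertices of
length zero, is modelled on the extremal example of \cite{AHK}.
\item{(iii)}
A group such as $\Z_2^k$ has no long arcs, so in part (c) we attach all
subsets of $G$. This is the biased long code, familiar from the hardness
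of covering problems \cite{KR,KMTV,GSS}. The sharp threshold theorem of
Friedgut and Kalai \cite{FK} shows that an invariant cover can essentially
detect only the sizes of the subsets.
\end{description}

\section{Proof of Theorem \ref{t:main}}\label{s:p}

We first rewrite (\ref{eq:c}). Let $m=\lfloor(2n+r-2)/r\rfloor$, so that
$1\le m\le n$, and write $2n+r-2=rm+t$ with $0\le t<r$. Exactly $t$ of the
$m_i$ equal $m+1$, and the others equal $m$. Hence
\begin{equation}\label{eq:c2}
c(r,n)=\frac nr\cdot\frac{rm+r-t}{m(m+1)}
=\frac{n(rm-n+1)}{r\,m(m+1)/2}.
\end{equation}

\subsection{Part (a) of the theorem}

The thresholds come from the following lemma, which is proved in Section
\ref{s:sum}.

\begin{lemma}\label{l:sum}
Let $N$ and $k_1,\dots,k_r$ be integers with $0\le k_i\le N$ and
$k_1+\dots+k_r=2N$. Then there are random variables $S_1,\dots,S_r$ such
that each $S_i$ is uniform on $\{0,1,\dots,k_i\}$ and
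$S_1+\dots+S_r=N$ always.
\end{lemma}

Take $N=n-1$ and $k_i=m_i-1$. These numbers sum to $2N$, and
$k_i\le\lceil 2N/r\rceil\le N$, so the lemma applies. Let $\pi$ be a
uniformly random permutation of $\{1,\dots,r\}$, independent of the $S_i$.
Let $C$ be a minimum cover, define $a$ as in Section \ref{s:d}, and put
\[
D=\bigcup_{i=1}^r\{v\in V_i: a(v)>S_{\pi(i)}\}.
\]
The set $D$ is invariant, because $G$ preserves both $a$ and the parts. It
is also a cover. Indeed, an edge $e$ disjoint from $D$ would satisfy
\[
\sum_{v\in e}a(v)\le S_1+\dots+S_r=n-1,
\]
contrary to (\ref{eq:avg}).

Since $a(v)$ is a non-negative integer, every vertex $v$ satisfies
\[
\P[v\in D]=\frac1r\sum_{j=1}^r\P[S_j<a(v)]
\le\frac{a(v)}r\sum_{j=1}^r\frac1{m_j}=c(r,n)\,\frac{a(v)}n .
\]
Summing over $v$ and using (\ref{eq:avg}) gives $\E|D|\le c(r,n)|C|$. Some
outcome of $D$ is therefore an invariant cover of the required size.

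Finally, for $r\ge3$ we have
\[
4n(rm-n+1)\le(rm+1)^2<r^2m(m+1).
\]
The first inequality is the inequality of arithmetic and geometric means,
and the second is equivalent to $r(r-2)m>1$. By (\ref{eq:c2}) it follows
that $c(r,n)<r/2$. \hfill$\square$

\subsection{Part (b) of the theorem}

Put $M=n(rm-n+1)$. We build a hypergraph $H$ in which every vertex $v$
carries a set $A(v)\subseteq\Z_n$. The part $V_i$ has two kinds of
vertices:
\begin{itemize}
\item for each $1\le\ell\le m$ and $z\in\Z_n$, a vertex $(i,\ell,z)$ of
{\it length} $\ell$, which carries the arc $\{z,z+1,\dots,z+\ell-1\}$;
\item $M$ vertices of length $0$, which carry the empty set.
\end{itemize}
The edges are the sets $\{v_1,\dots,v_r\}$ with $v_i\in V_i$ and
\[
A(v_1)\cup\dots\cup A(v_r)=\Z_n.
\]
There is at least one edge, since $rm\ge2n-1\ge n$. The group $\Z_n$ acts by
translating $z$ and fixing the vertices of length $0$. This action
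preserves the edges and the parts.

The vertices $v$ with $0\in A(v)$ form a cover. Each part has exactly
$\ell$ such vertices of length $\ell$, so
\begin{equation}\label{eq:small}
\tau(H)\le r\,m(m+1)/2.
\end{equation}

Now let $D$ be an invariant cover. We claim that
\begin{equation}\label{eq:large}
|D|\ge M.
\end{equation}
This is clear if $D$ contains an entire part. Otherwise, let $s_i$ be the
largest length of a vertex in $V_i\setminus D$. If $s_i>0$, the vertices of
length $s_i$ in $V_i$ form one orbit, so none of them lies in $D$.

Suppose that $s_1+\dots+s_r\ge n$. Placing arcs of lengths $s_1,\dots,s_r$
one after another then covers $\Z_n$, and gives an edge disjoint from $D$.
Hence $s_1+\dots+s_r\le n-1$. Since $D$ contains all vertices of $V_i$ of
length greater than $s_i$,
\[
|D|\ge\sum_{i=1}^r n(m-s_i)\ge n(rm-n+1)=M,
\]
which proves (\ref{eq:large}).

By (\ref{eq:c2}), (\ref{eq:small}) and (\ref{eq:large}) we have
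$\tau_{\Z_n}(H)\ge c(r,n)\,\tau(H)$, and part (a) gives equality. The
inequality of arithmetic and harmonic means, applied to (\ref{eq:c}), gives
\[
c(r,n)\ge\frac{rn}{2n+r-2}=\frac r2-\frac{r(r-2)}{2(2n+r-2)}
\ge\frac r2-\frac{r(r-2)}{4n}.
\]
\hfill$\square$

\subsection{Part (c) of the theorem}

In this subsection $r$ denotes the largest size of a multiset in $\Pi$.
Note that $\gamma(\Pi)\le r$, since the vertices of weight at least $1/r$
in a fractional cover form a cover.

\medskip\noindent
{\bf The upper bound.}
This direction is a general form of the symmetric estimates of \cite{KT}.
Let $G$ act on a $\Pi$-hypergraph $H$, preserving colours, with $b$ orbits
of vertices. For an integer $L\ge r$ define a hypergraph $H_L$ on
$V(H)\times\{1,\dots,L\}$. Give $(v,j)$ the colour of $v$, and call the
orbit of $v$ its {\it type}. A set is an edge of $H_L$ if its multiset of
types equals the multiset of orbits of the vertices of some edge of $H$.
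Colours are constant on orbits, so $H_L$ is a $\Pi$-hypergraph.

Define $a$ from a minimum cover of $H$. By (\ref{eq:avg}), the weights
$a(v)/|G|$ on the vertices $(v,j)$ form a fractional cover of $H_L$. Thus
$\tau^*(H_L)\le L\tau(H)$.

Let $D$ be a cover of $H_L$. Let $U$ be the union of those orbits $O$ for
which fewer than $r$ vertices of type $O$ lie outside $D$. If an edge of
$H$ missed $U$, we could choose distinct vertices outside $D$ with the
corresponding types, and they would form an edge of $H_L$. So $U$ is an
invariant cover of $H$, and $|D|\ge L|U|-rb\ge L\tau_G(H)-rb$. Therefore
\[
\gamma(\Pi)\ge\frac{L\tau_G(H)-rb}{L\tau(H)}.
\]
Letting $L\to\infty$ shows that $\sigma_G(\Pi)\le\gamma(\Pi)$.

\medskip\noindent
{\bf The lower bound.}
Let $\mu_p$ be the law of a random subset of a finite set which contains
each element independently with probability $p$. A family of sets is
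{\it decreasing} if it is closed under taking subsets. We use the following
form of \cite[Theorem 2.1]{FK}, obtained from the statement for increasing
families by replacing each set with its complement.

\begin{theorem}[Friedgut and Kalai, \cite{FK}]\label{t:fk}
For all $0<\delta<1/2$ and $0<\eta<1$ there is $n_0$ with the following
property. Let $\F$ be a decreasing family of subsets of a finite set of
size at least $n_0$, invariant under a transitive group of permutations of
that set. If $0\le q\le1-\eta$ and $\mu_{q+\eta}(\F)>\delta$, then
$\mu_q(\F)>1-\delta$.
\end{theorem}

Fix a $\Pi$-hypergraph $H$ with $\tau(H)/\tau^*(H)>\gamma(\Pi)-\eps$, and an
optimal fractional cover $x$ of $H$ with rational values. Choose
$0<\delta<1/(2r)$ and a rational $0<\eta<1$ so small that
\begin{equation}\label{eq:choice}
\frac{(1-\delta)\,\tau(H)}{\tau^*(H)+\eta|V(H)|}>\gamma(\Pi)-\eps .
\end{equation}
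Take $n_0$ from Theorem \ref{t:fk}, and let $G$ be any finite group of
order at least $n_0$. Put $p_v=\min\{1,x_v+\eta\}$. Choose a positive
integer $L$ such that $L\mu_{p_v}(A)$ is an integer for all $v\in V(H)$ and
all $A\subseteq G$.

We define a hypergraph $K$. Its vertices are the triples
\[
(v,A,j),\qquad v\in V(H),\quad A\subseteq G,\quad 1\le j\le L\mu_{p_v}(A).
\]
Such a vertex has the colour of $v$, and we say that it lies over $v$.
Exactly $L$ vertices lie over each $v$. The edges of $K$ are the sets
$\{(v,A_v,j_v):v\in e\}$, where $e$ is an edge of $H$ and
$\bigcup_{v\in e}A_v=G$. Then $K$ is a $\Pi$-hypergraph, and
$g(v,A,j)=(v,gA,j)$ is a colour-preserving action of $G$ on it.

The vertices whose sets contain the identity of $G$ form a cover. Hence
\begin{equation}\label{eq:Ksmall}
\tau(K)\le L\sum_v p_v\le L\bigl(\tau^*(H)+\eta|V(H)|\bigr).
\end{equation}

Let $D$ be an invariant cover of $K$. For $v\in V(H)$, let $\F_v$ consist of
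all subsets of the sets $A$ for which some vertex $(v,A,j)$ lies outside
$D$. This family is decreasing. It is also invariant under left
translation, which is transitive on $G$. Put
\[
B=\{v\in V(H):\mu_{p_v}(\F_v)\le\delta\}.
\]

We show that $B$ is a cover of $H$. Suppose that an edge $e$ misses $B$.
Then
\begin{equation}\label{eq:likely}
\mu_{x_v}(\F_v)>1-\delta\qquad\mbox{for every }v\in e.
\end{equation}
When $x_v+\eta\le1$, this is Theorem \ref{t:fk}. Otherwise $p_v=1$, so
$\mu_{p_v}(\F_v)>0$ means that $G\in\F_v$, and then $\F_v$ contains every
subset of $G$.

Since $\sum_{v\in e}x_v\ge1$, a circle of length one can be covered by arcs
$I_v$ of lengths $x_v$, for $v\in e$. Choose independent uniform points
$\xi_g$ on the circle, one for each $g\in G$, and let
$A_v=\{g:\xi_g\in I_v\}$. Each $A_v$ has law $\mu_{x_v}$, and the union of
these sets is $G$. By (\ref{eq:likely}), with probability at least
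$1-r\delta>0$ we have $A_v\in\F_v$ for all $v\in e$. For such an outcome
there are vertices $(v,A'_v,j_v)$ outside $D$ with $A'_v\supseteq A_v$. They
form an edge of $K$, which contradicts the choice of $D$.

Thus $|B|\ge\tau(H)$. For $v\in B$, at most $L\mu_{p_v}(\F_v)\le\delta L$ of
the vertices over $v$ lie outside $D$. It follows that
$\tau_G(K)\ge(1-\delta)L\tau(H)$. Together with (\ref{eq:Ksmall}) and
(\ref{eq:choice}), this gives $\tau_G(K)/\tau(K)>\gamma(\Pi)-\eps$.
\hfill$\square$

\section{Problems and an explicit example}\label{s:prob}

Theorem \ref{t:main} leaves open the finer dependence on the group.

\begin{description}
\item{(1)} Which groups of order $n$ attain $c(r,n)$?
\item{(2)} For tripartite hypergraphs and $G=\Z_2^k$, how fast does the
worst ratio tend to $3/2$ as $k$ grows?
\item{(3)} What is the largest value of $\sigma_G(\Pi)$ over groups of order
$n$, for the other classes studied in \cite{AHK}?
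\end{description}

\subsection{Example: the ratio $25/18$}

By part (a), no group of order less than five can beat $4/3$ on a
tripartite hypergraph. For order five, both bounds can be checked by hand.

\medskip\noindent
{\bf The hypergraph.}
Each of the three parts consists of the fifteen arcs of $\Z_5$ of lengths
$1$, $2$ and $3$, together with $25$ copies of the empty arc. Three arcs,
one from each part, form an edge when their union is $\Z_5$. The $18$ arcs
through $0$ are a cover. An invariant cover contains either all $25$ empty
arcs of some part, or at least $9-4=5$ of the nine orbits of nonempty arcs.
So it has at least $25$ vertices.

\medskip\noindent
{\bf The thresholds.}
Let $(S_1,S_2,S_3)$ take each of the values
\[
(1,3,0),\quad(3,1,0),\quad(0,2,2),\quad(2,0,2)
\]
with probability $1/6$, and each of the values
\[
(0,3,1),\quad(3,0,1),\quad(1,2,1),\quad(2,1,1)
\]
with probability $1/12$. The sum is always $4$, and the coordinates are
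uniform on four, four and three values respectively. The proof of part (a)
then gives the matching bound
$\frac53\left(\frac14+\frac14+\frac13\right)=\frac{25}{18}$.

\section{Uniform variables with a constant sum}\label{s:sum}

We now prove Lemma \ref{l:sum}. Couplings of integer variables with a
constant sum also occur in discrete Colonel Blotto games \cite{H} and in
the construction of tri-coloured sum-free sets \cite{P}. The proof below
uses the classical invariants of $SU(2)$. For $r=3$ the resulting
probabilities are the squares of Wigner's $3j$ symbols.

\begin{proof}[Proof of Lemma \ref{l:sum}]
Let $W_k$ be the space of complex homogeneous polynomials of degree $k$ in
two variables $x,y$. Under linear substitution, $W_k$ is an irreducible
representation of $SU(2)$ of dimension $k+1$. Equip it with an invariant
Hermitian inner product. The diagonal matrices act on the monomials
$x^sy^{k-s}$ by distinct characters, so these monomials are orthogonal. Let
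$u_0,\dots,u_k$ be the orthonormal basis obtained by normalizing them.

Identify $W=W_{k_1}\otimes\dots\otimes W_{k_r}$ with the polynomials in
$x_1,y_1,\dots,x_r,y_r$ that are homogeneous of degree $k_i$ in the pair
$(x_i,y_i)$, for every $i$. Let $i_1\le i_2\le\dots\le i_{2N}$ be the list
in which each index $i$ occurs $k_i$ times. Since $k_i\le N$, we have
$i_j\ne i_{j+N}$ for $1\le j\le N$. Hence
\[
Q=\prod_{j=1}^N\bigl(x_{i_j}\,y_{i_{j+N}}-y_{i_j}\,x_{i_{j+N}}\bigr)
\]
is a nonzero element of $W$. (For $N=0$ we have $Q=1$.) Each factor is a
$2\times2$ determinant, so $Q$ is fixed when an element of $SU(2)$ acts on
all $r$ pairs at once. Rescale $Q$ to have norm one, and expand it as
\[
Q=\sum_{s_1,\dots,s_r}\psi(s_1,\dots,s_r)\,
u_{s_1}\otimes\dots\otimes u_{s_r}.
\]
Let $(S_1,\dots,S_r)$ take the value $(s_1,\dots,s_r)$ with probability
$|\psi(s_1,\dots,s_r)|^2$. Every monomial of $Q$ has total degree $N$ in
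$x_1,\dots,x_r$. Therefore $S_1+\dots+S_r=N$ always.

It remains to find the law of $S_i$. For a linear operator $T$ on
$W_{k_i}$, let $T^{(i)}$ be the operator on $W$ that applies $T$ to the
$i$th factor, and put $\phi(T)=\langle T^{(i)}Q,Q\rangle$. The action is
unitary and fixes $Q$, so $\phi(gTg^{-1})=\phi(T)$ for all $g\in SU(2)$. By
Schur's lemma, the average of $gTg^{-1}$ over Haar measure is
$\mathrm{tr}(T)/(k_i+1)$ times the identity. Hence
\[
\phi(T)=\frac{\mathrm{tr}(T)}{k_i+1}.
\]
When $T$ is the orthogonal projection onto $u_s$, the left side is
$\P[S_i=s]$ and the right side is $1/(k_i+1)$. So $S_i$ is uniform on
$\{0,\dots,k_i\}$.
\end{proof}

\end{document}
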